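\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\intr}[1]{\llbracket #1 \rrbracket}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Vis}{\mathsf{W}}
\newcommand{\st}[2]{\langle #1,#2\rangle}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\tI}{\mathsf{I}}
\newcommand{\tJ}{\mathsf{J}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\tV}{\mathsf{V}}
\newcommand{\tLim}{\mathsf{Lim}}
\newcommand{\tStr}{\mathsf{Str}}
\newcommand{\teq}{\mathsf{eq}}
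\newcommand{\tsucc}{\mathsf{succ}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Least Theories of Continuous Lambda-Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a pointed $\omega$-cpo, isomorphic to its space of continuous
endofunctions, in which two untyped $\lambda$-terms are equal only if they are
$\beta\eta$-convertible. We likewise construct a reflexive $\omega$-cpo whose
theory is $\beta$-conversion. This solves, for $\omega$-cpos, the completeness
problem of Honsell and Ronchi Della Rocca. The construction also works with
suprema of all directed sets up to any prescribed cardinality. It rests on a
combinatorial lemma which refines approximate matches between states into exact
ones, and thereby lets us read a term off a monotone function.

We then show that the companion problem for the least sensible theory $\HH$ has
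the opposite answer: $\HH$ is the theory of no reflexive cpo, whether cpos are
defined by $\omega$-chains or by arbitrary directed sets.
\end{abstract}

\maketitle

\section{Introduction}

The first mathematical models of the untyped $\lambda$-calculus came from
Scott's discovery that a complete partial order can contain its own space of
continuous functions \cite{Sco72}. Each such \emph{reflexive} cpo induces a
\emph{theory}, the set of equations between terms that it validates. This theory
contains $\beta$-conversion, and in the familiar models it contains much more. A
continuous function is determined by its approximants, and approximation tends
to erase the differences between infinite computations.

It is an old question whether this loss can be avoided. Is there a reflexive cpo
whose theory is exactly $\lambda\beta$, or exactly $\lambda\beta\eta$? Honsell
dates the problem to 1983. It appeared in print in his work with Ronchi Della
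Rocca \cite{HR92}, and is Problem~22 of the TLCA list \cite{Hon07}. A companion
problem asks the same of $\HH$, the least theory equating all unsolvable terms
\cite{BS08,BCS13}. Two conventions for the word ``cpo'' are in common use: one
asks for suprema of increasing sequences, as in \cite{SP82}, and the other for
suprema of all directed sets, as in \cite{Bar84,BMS09}. We speak of
\emph{$\omega$-cpos} and \emph{dcpos} respectively; the distinction will matter.

Most of the evidence on the first problem is negative. Some theories have no
continuous model \cite{HR92}, or even no ordered model with a least element
\cite{Sal03}. Selinger showed that in an ordered model with theory $\lambda\beta$
or $\lambda\beta\eta$, distinct denotations of closed terms must be incomparable
\cite{Sel03}. Bucciarelli and Salibra ruled out graph models \cite{BS08};
Berline, Manzonetto and Salibra ruled out effective models \cite{BMS09}; and
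Carraro and Salibra gave a negative answer for extensional reflexive Scott
domains \cite{CS09}. The two closest positive results each give up part of the
requirement. Di Gianantonio, Honsell and Plotkin \cite{DHP95} obtained a model
with theory $\lambda\beta\eta$ by replacing $\omega$-continuous functions with
$\omega_1$-continuous ones, which need not preserve suprema of sequences. Honsell
and Plotkin \cite{HP09} proved completeness for order-extensional pointed
$\omega$-cpo models, where a continuous function need not be representable. As
for $\HH$, Bucciarelli and Salibra proved that there is a least theory among those
of sensible graph models, and conjectured that it is $\HH$ \cite{BS08}.

Here, we solve the first problem for $\omega$-cpos, positively: \emph{both
$\lambda\beta$ and $\lambda\beta\eta$ are theories of reflexive $\omega$-cpos}
(Theorem~\ref{thm:main}). More generally, for any infinite cardinal $\kappa$, we
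may require that suprema of all directed sets of size at most $\kappa$ exist and
are preserved. Our models are not dcpos, and we do not decide the first problem
under that convention. The second problem we solve under both conventions,
negatively: \emph{$\HH$ is the theory of no reflexive $\omega$-cpo and of no
reflexive dcpo} (Theorem~\ref{thm:sensible}). This needs no algebraicity
hypothesis, and refutes in particular the conjecture of \cite{BS08}.

Our method resembles Clairambault's qualitative collapse of concurrent
games \cite{Cla26}, which gives a combinatorial account of a theorem of Ehrhard
\cite{Ehr12}. There, a domain is obtained by ordering intensional states through
contraction and weakening. The intensional information can be recovered because
states that match only up to this order can be replaced with states that match
exactly. Our construction has a similar shape, with untyped terms in place of strategies. We
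use no theorem from \cite{Cla26}: its exact matches come from a termination
argument specific to simple types, whereas ours come from a cofinality argument
(Proposition~\ref{prop:exact}).

The next section fixes the definitions, explains the constructions informally,
and gives the plan of the paper.

\section{The Syntactic and the Continuous}\label{sec:overview}

\subsection{Continuous Models}
We work in ZFC, and follow \cite{Bar84} for the $\lambda$-calculus. Terms may be
open and are taken up to $\alpha$-conversion. Substitution avoids capture.

\subsubsection{Cpos}
To treat both conventions together, let $\kappa$ be an infinite cardinal or the
symbol $\infty$. Directed sets are non-empty. A set is \textbf{small} if it has
cardinality at most $\kappa$; when $\kappa=\infty$, every set is small.

\begin{defi}
A \textbf{$\kappa$-cpo} is a poset with a least element $\bot$, in which every
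small directed subset has a supremum. A function between $\kappa$-cpos is
\textbf{continuous} if it is monotone and preserves these suprema.
\end{defi}

\noindent
A countable directed set has a cofinal increasing sequence, so $\kappa=\aleph_0$
gives the pointed $\omega$-cpos and $\omega$-continuous functions. Taking
$\kappa=\infty$ gives the pointed dcpos and Scott-continuous functions. In all
cases the category is cartesian closed, with exponential $[X\to Y]$ the set of
\emph{all} continuous functions, ordered pointwise. Small directed suprema in
$[X\to Y]$ are computed pointwise.

\subsubsection{Models and theories}
Our objects of study are the reflexive objects of this category.

\begin{defi}
A \textbf{$\kappa$-model} is a $\kappa$-cpo $D$ with continuous functions
\[
\ap : D\to[D\to D]\,,\qquad\qquad \lam:[D\to D]\to D
\]
such that $\ap\circ\lam=\id$. It is \textbf{extensional} if also
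$\lam\circ\ap=\id$, and \textbf{trivial} if it has only one element.
\end{defi}

\noindent
Given an \emph{environment} $\rho$, a function from variables to $D$, terms are
interpreted by
\begin{equation}\label{eq:intr}
\intr{x}_\rho=\rho(x),\quad
\intr{MN}_\rho=\ap(\intr{M}_\rho)(\intr{N}_\rho),\quad
\intr{\lambda x.M}_\rho=\lam(d\mapsto\intr{M}_{\rho[x:=d]}).
\end{equation}
The \textbf{theory} of $D$ is the set of equations $M=N$ such that
$\intr{M}_\rho=\intr{N}_\rho$ for all $\rho$. It is a congruence containing
$\lambda\beta$, and it contains $\lambda\beta\eta$ if $D$ is extensional
\cite[Chapter~5]{Bar84}.

\subsection{Remembering the Syntax}
The rest of this section is motivation; no proof depends on it.

\subsubsection{The flat domain}
Following \cite{DHP95}, one may try to start an inverse limit construction from
the flat domain of $\beta\eta$-classes of terms. Application is syntactic. The
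abstraction of a function $f$ should be $M$ if $f(N)=MN$ for all $N$, and $\bot$
if there is no such $M$.

This abstraction is not continuous. Enumerate the classes, and let $f_k$ agree
with $f$ on the first $k$ of them and be $\bot$ elsewhere. Then $f$ is the
supremum of the $f_k$, and all the $f_k$ have abstraction $\bot$. We need a
domain in which a function cannot be approximated one term at a time.

\subsubsection{Tokens and worlds}
To that end we place a set $L$ of \emph{tokens} below all terms. An element of the
domain will have a \emph{support}, the set of tokens below it, and will carry more
syntactic information the larger its support is. If a monotone function
preserves a token, then it preserves it in every argument at once. The set of
tokens that $f$ preserves thus gives uniform control over $f$, and it depends
continuously on $f$.

The price is that \emph{every} function preserving enough tokens must now be given
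a term as its abstraction. We therefore have to exclude functions such as the one
exchanging two terms and fixing all others. This is done by the elements of
intermediate support. They show a term as seen from a \emph{world}, in which new
constants have been introduced (weakening), identified with one another
(contraction), or replaced with terms. A function that commutes with all changes
of world is determined by its value on a fresh constant, so it is a term.

It remains to decide which worlds a support can see. A countable union of supports
should see only what its members see, and yet any support should be reducible so
as to see exactly one prescribed world and its extensions. We obtain both
properties by taking for $L$ a product of distinct uncountable regular cardinals.

\subsubsection{Sensible models}
This protection against approximation fails once $\bot$ is the denotation of a
term. Consider a function that compares a numeral with itself, and returns $\bot$
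if the comparison fails. An element below two distinct numerals can be read as one
of them in its first use and as the other in its second, so the function must send
it to $\bot$. Such a function \emph{can} be approximated one numeral at a time. This
will force equations that do not belong to $\HH$.

\subsection{Outline}
In Section~\ref{sec:lax} we reduce the construction of a model to that of a
\emph{lax} model, where $\beta$ holds only as an inequality. In
Section~\ref{sec:domain} we introduce worlds and supports, and build from them a
domain of states. In Section~\ref{sec:complete} we make this domain a lax model and
derive completeness. Section~\ref{sec:sensible}, which is independent of these
three sections, treats $\HH$.

\section{Lax Models}\label{sec:lax}

The structures in this section are continuous versions of the models of reduction
studied by Plotkin \cite{Plo94} and Selinger \cite{Sel03}. In the extensional case,
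their completion is Scott's inverse limit construction \cite{Sco72}. We give the
details because we also need the non-extensional case.

\subsection{Definitions}
We weaken the retraction equation as follows.

\begin{defi}
A \textbf{lax model} is a $\kappa$-cpo $A$ with continuous functions
$\ap:A\to[A\to A]$ and $\lam:[A\to A]\to A$ such that $\ap\circ\lam\leq\id$. It is
\textbf{extensional} if $\lam\circ\ap=\id$.
\end{defi}

\noindent
Terms are again interpreted by \eqref{eq:intr}. This makes sense since, by induction
on $M$ and cartesian closure, $\intr{M}_\rho$ is continuous in $\rho$.

A \textbf{projection pair} $(e,p):X\lhd Y$ consists of continuous $e:X\to Y$ and
$p:Y\to X$ with $pe=\id$ and $ep\leq\id$, writing composition as juxtaposition. Then
$e(x)\leq y$ iff $x\leq p(y)$.

We use the standard properties of inverse limits \cite{Sco72,SP82}. Given projection
pairs $(e_n,p_n):X_n\lhd X_{n+1}$ for $n\in\N$, the sequences $(x_n)_n$ with
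$x_n=p_n(x_{n+1})$ form a $\kappa$-cpo $D$ under the componentwise order. The
coordinate functions $q_n$ belong to projection pairs $(\iota_n,q_n):X_n\lhd D$ with
$\iota_{n+1}e_n=\iota_n$ and $\sup_n\iota_nq_n=\id$. Moreover,
$f\mapsto(q_nf\iota_n)_n$ is an order-isomorphism
\begin{equation}\label{eq:limit}
[D\to D]\ \cong\ \Bigl\{(f_n)_n\in\prod_n[X_n\to X_n]\ \Big|\ f_n=p_nf_{n+1}e_n
\text{ for all }n\Bigr\},
\end{equation}
with inverse $(f_n)_n\mapsto\sup_n\iota_nf_nq_n$. The suprema here are those of
increasing sequences, so these facts hold for every $\kappa$.

\subsection{Completion}
We now extend a lax model to a genuine one.

\begin{prop}\label{prop:completion}
Let $A$ be a lax model. There are a $\kappa$-model $(D,\ap_D,\lam_D)$ and a
projection pair $(\eps,\pi):A\lhd D$ such that, for all $a\in A$ and $f\in[D\to D]$,
\begin{equation}\label{eq:completion}
\ap_D(\eps(a))=\eps\,\ap(a)\,\pi\,,\qquad\qquad
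\pi(\lam_D(f))=\lam(\pi f\eps)\,.
\end{equation}
If $A$ is extensional, then $D$ can be chosen extensional.
\end{prop}
\begin{proof}
Define $R\subseteq A\times[A\to A]$ as $\{(a,h)\mid a=\lam(h)\}$ if $A$ is
extensional, and as $\{(a,h)\mid\ap(a)\leq h\}$ otherwise. In both cases, $R$ is
closed under small directed suprema, it contains all pairs $(a,\ap(a))$ and
$(\lam(h),h)$, and $(a,h)\in R$ implies $\ap(a)\leq h$. It contains $(\bot,\bot)$,
because $\ap(\bot)\leq\ap(\lam(\bot))\leq\bot$.

We define $\kappa$-cpos $X_n$ with projection pairs $(\eps_n,\pi_n):A\lhd X_n$. Let
$X_0=A$ with the identity pair, and set
\begin{gather*}
X_{n+1}=\{(a,f)\in A\times[X_n\to X_n]\mid(a,\pi_nf\eps_n)\in R\}\,,\\
\eps_{n+1}(a)=(a,\ \eps_n\,\ap(a)\,\pi_n)\,,\qquad\qquad\pi_{n+1}(a,f)=a\,.
\end{gather*}
This is a projection pair, since for $(a,f)\in X_{n+1}$ we have
$\eps_n\ap(a)\pi_n\leq\eps_n\pi_nf\eps_n\pi_n\leq f$.

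Next, we define projection pairs $(e_n,p_n):X_n\lhd X_{n+1}$ such that
$e_n\eps_n=\eps_{n+1}$ and $\pi_np_n=\pi_{n+1}$. Let $(e_0,p_0)=(\eps_1,\pi_1)$ and
\[
e_{n+1}(a,f)=(a,e_nfp_n)\,,\qquad\qquad p_{n+1}(a,g)=(a,p_nge_n)\,.
\]
The two equations at rank $n$ give $\pi_{n+1}(e_nfp_n)\eps_{n+1}=\pi_nf\eps_n$ and
$\pi_n(p_nge_n)\eps_n=\pi_{n+1}g\eps_{n+1}$, so these functions have the required
codomains. They form a projection pair because $(e_n,p_n)$ does, and the two
equations at rank $n+1$ follow by unfolding the definitions.

Let $D$ be the inverse limit and $(\eps,\pi)=(\iota_0,q_0)$, so that
$\iota_n\eps_n=\eps$ and $\pi_nq_n=\pi$. An element of $D$ is a sequence
$a,(a,f_0),(a,f_1),\ldots$ with $f_n=p_nf_{n+1}e_n$ and $(a,\pi_nf_n\eps_n)\in R$ for
all $n$. If $f$ corresponds to $(f_n)_n$ under \eqref{eq:limit}, then
$\pi_nf_n\eps_n=\pi f\eps$. We may therefore identify $D$, as a poset, with
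\[
\{(a,f)\in A\times[D\to D]\mid(a,\pi f\eps)\in R\}\,.
\]
Under this identification $\pi(a,f)=a$. Also $\eps(a)=(a,\eps\,\ap(a)\,\pi)$, since
$q_n\eps=\eps_n$ and $\pi\iota_n=\pi_n$. Finally, set
\[
\ap_D(a,f)=f\,,\qquad\qquad\lam_D(f)=(\lam(\pi f\eps),f)\,.
\]
These functions are continuous, and satisfy $\ap_D\circ\lam_D=\id$ and
\eqref{eq:completion}. If $A$ is extensional, then $\lam_D\circ\ap_D=\id$ by the
choice of $R$.
\end{proof}

\noindent
Whatever $A$ records about a term is still recorded in $D$:

\begin{lem}\label{lem:compare}
With $A$ and $D$ as above, $\intr{M}^A_\rho\leq\pi(\intr{M}^D_{\eps\rho})$ for every
term $M$ and every environment $\rho$ in $A$.
\end{lem}
\begin{proof}
By induction on $M$, using that the statement is equivalent to
$\eps(\intr{M}^A_\rho)\leq\intr{M}^D_{\eps\rho}$. The case of a variable is
immediate. For an application, the first equation of \eqref{eq:completion} gives
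\[
\eps(\intr{MN}^A_\rho)=\ap_D(\eps(\intr{M}^A_\rho))(\eps(\intr{N}^A_\rho))
\leq\intr{MN}^D_{\eps\rho}\,.
\]
For an abstraction, the second gives
\[
\pi(\intr{\lambda x.M}^D_{\eps\rho})
=\lam\bigl(a\mapsto\pi(\intr{M}^D_{\eps(\rho[x:=a])})\bigr)
\geq\lam\bigl(a\mapsto\intr{M}^A_{\rho[x:=a]}\bigr)=\intr{\lambda x.M}^A_\rho\,.
\qedhere
\]
\end{proof}

\noindent
It thus suffices to find a lax model in which the interpretations of
non-convertible terms have no common upper bound.

\section{From Terms to a Domain}\label{sec:domain}

In this section and the next, $\kappa$ is an infinite cardinal (not $\infty$), and
$\simeq$ stands for either $\beta$-conversion or $\beta\eta$-conversion.

\subsection{Worlds}
Our first aim is a family of term algebras, indexed by a poset, whose natural
endofunctions are exactly the abstractions. This is a variant of Scott's
representation of a $\lambda$-theory in a category of presheaves
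\cite{Sco80,Hyl17}. For the idea of replacing the indexing category with a space
while keeping full function spaces, see Awodey \cite{Awo00}.

\subsubsection{Declarations and definitions}
We extend the syntax with constants $c_0,c_1,\ldots$, and call \textbf{pure} the
terms without constants. Constants behave like variables that are never bound. In
particular, $\simeq$ is preserved by the substitution of terms for constants.

\begin{defi}
An \textbf{event} is either a \textbf{declaration} $c_i$, or a \textbf{definition}
$c_i:=N$, where all constants of the term $N$ have index less than $i$.

A \textbf{world} is a finite set of events. It is \textbf{consistent} if it contains
at most one definition of each constant.
\end{defi}

\noindent
A constant \emph{occurs} in a world $E$ if it appears in a declaration of $E$ or on
either side of a definition of $E$. We write $\Lambda_E$ for the set of terms,
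possibly open, all of whose constants occur in $E$. A constant is \textbf{fresh} for
$E$ if its index exceeds that of every constant occurring in $E$.

A consistent world $E$ determines a substitution $\theta_E$, by recursion on indices:
$c_i\theta_E=N\theta_E$ if $E$ contains $c_i:=N$, and $c_i\theta_E=c_i$ if $E$ does not
define $c_i$. For $M,N\in\Lambda_E$, we set
\[
M\simeq_EN\quad\Leftrightarrow\quad
E\text{ is inconsistent, or }M\theta_E\simeq N\theta_E\,.
\]
This equivalence relation contains $\simeq$ and is compatible with application. We
write $Z(E)$ for the quotient of $\Lambda_E$ and $[M]_E$ for the class of $M$, with
application $[M]_E\cdot[N]_E=[MN]_E$. Note that $Z(\emptyset)$ is the set of pure
terms up to $\simeq$.

If $E\subseteq F$, then $M\simeq_EN$ implies $M\simeq_FN$. Indeed, if $F$ is
consistent then so is $E$, and $c_i\theta_E\theta_F=c_i\theta_F$ by induction on $i$.
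So there is a function $Z(E)\to Z(F)$, written $t\mapsto t|_F$, sending $[M]_E$ to
$[M]_F$. These functions compose, and preserve application.

\begin{lem}\label{lem:fresh}
Let $E$ be a world, and $c$ a constant fresh for $E$.
\begin{enumerate}
\item If $Q,Q'\in\Lambda_E$ are abstractions and $Qc\simeq_{E\cup\{c\}}Q'c$, then
$Q\simeq_EQ'$.
\item If $N\in\Lambda_E$ and $F=E\cup\{c,\ c:=N\}$, then $c\simeq_FN$, and the
function $Z(E)\to Z(F)$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
If $E$ is inconsistent then so are its extensions, and both claims are trivial.
Otherwise $E\cup\{c\}$ and $F$ are consistent, and their substitutions agree with
$\theta_E$ on $\Lambda_E$.

(1) Write $Q\theta_E=\lambda x.P$ and $Q'\theta_E=\lambda x.P'$. The constant $c$
occurs in neither, and the hypothesis gives $P[c/x]\simeq P'[c/x]$. Substituting $x$
for $c$ yields $P\simeq P'$, hence $Q\theta_E\simeq Q'\theta_E$.

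(2) We have $c\theta_F=N\theta_F$ by definition, and $\simeq_F$ coincides with
$\simeq_E$ on $\Lambda_E$.
\end{proof}

\subsubsection{Natural families}
A \textbf{natural family} above a world $E$ consists of functions
$\varphi_F:Z(F)\to Z(F)$ for all worlds $F\supseteq E$, such that
$\varphi_{F'}(t|_{F'})=\varphi_F(t)|_{F'}$ whenever $E\subseteq F\subseteq F'$ and
$t\in Z(F)$. A term $Q\in\Lambda_E$ \textbf{represents} it if
$\varphi_F([N]_F)=[QN]_F$ for all $F\supseteq E$ and $N\in\Lambda_F$.

\begin{prop}\label{prop:represent}
Every natural family above $E$ is represented by an abstraction $Q\in\Lambda_E$,
which is unique up to $\simeq_E$.
\end{prop}
\begin{proof}
\emph{Uniqueness} follows from Lemma~\ref{lem:fresh}(1).

\emph{Existence.} For each $c$ fresh for $E$, choose a term $P$ in the class
$\varphi_{E\cup\{c\}}([c]_{E\cup\{c\}})$, and let $Q_c=\lambda x.P[x/c]$ with $x$ not
free in $P$. Then $Q_c\in\Lambda_E$ and
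\begin{equation}\label{eq:generic}
\varphi_{E\cup\{c\}}([c]_{E\cup\{c\}})=[Q_c\,c]_{E\cup\{c\}}\,.
\end{equation}
We first show that
\begin{equation}\label{eq:claim}
\varphi_F([N]_F)=[Q_cN]_F\qquad
\text{if $F\supseteq E$, $N\in\Lambda_F$, and $c$ is fresh for $F$.}
\end{equation}
Let $F'=F\cup\{c,\ c:=N\}$, which contains both $F$ and $E\cup\{c\}$. By naturality,
\eqref{eq:generic}, and $c\simeq_{F'}N$,
\[
\varphi_F([N]_F)|_{F'}=\varphi_{F'}([N]_{F'})=\varphi_{F'}([c]_{F'})
=[Q_c\,c]_{F'}=[Q_cN]_{F'}\,.
\]
The injectivity in Lemma~\ref{lem:fresh}(2) gives \eqref{eq:claim}.

Now fix $c$ fresh for $E$. Given any $F\supseteq E$ and $N\in\Lambda_F$, choose $d$
fresh for $F\cup\{c\}$. Applying \eqref{eq:claim} with the constant $d$ to the world
$E\cup\{c\}$ and the term $c$, and comparing with \eqref{eq:generic}, we get
$Q_d\,c\simeq_{E\cup\{c\}}Q_c\,c$. Hence $Q_d\simeq_EQ_c$ by
Lemma~\ref{lem:fresh}(1). By \eqref{eq:claim} again,
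$\varphi_F([N]_F)=[Q_dN]_F=[Q_cN]_F$. So $Q_c$ represents the family.
\end{proof}

\subsection{Supports}
We next arrange for worlds to be determined by the size of a set of tokens.

\subsubsection{Visibility}
The set of events is countably infinite. We fix a bijection with $\N$, and from now
on regard worlds as finite subsets of $\N$. Let $\mu_0=\kappa^+$ and
$\mu_{n+1}=\mu_n^+$. These cardinals are regular: a subset of $\mu_n$ of cardinality
less than $\mu_n$ is bounded in $\mu_n$. The set of \textbf{tokens} is
\[
L=\prod_{n\in\N}\mu_n\,.
\]

\begin{defi}
Let $E$ be a world. A token $s$ \textbf{dominates} a token $u$ \textbf{outside} $E$
if $u(n)\leq s(n)$ for all $n\notin E$.

The world $E$ is \textbf{visible} from $S\subseteq L$ if every token is dominated
outside $E$ by some element of $S$. We write $\Vis(S)$ for the set of worlds visible
from $S$.
\end{defi}

\noindent
Clearly $\Vis(S)$ grows with $S$, and contains every extension of each of its
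members.

\begin{lem}\label{lem:visible}
Visibility has the following properties.
\begin{enumerate}
\item Every world is visible from $L$. None is visible from $\emptyset$ or from a
singleton.
\item If $I$ is small, then $\Vis(\bigcup_{i\in I}S_i)=\bigcup_{i\in I}\Vis(S_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each token dominates itself. As worlds are finite, there is no world outside
which $s$ dominates the token $n\mapsto s(n)+1$.

(2) Suppose $E$ is visible from no $S_i$. For each $i$, choose a token $u_i$ that no
element of $S_i$ dominates outside $E$. Since $\mu_n>\kappa$ is regular,
$u(n)=\sup_iu_i(n)$ defines a token. No element of $\bigcup_iS_i$ dominates $u$ outside
$E$. The other inclusion is monotonicity.
\end{proof}

\subsubsection{Exact supports}
Call $S\subseteq L$ \textbf{exact at $E$} if $\Vis(S)$ is precisely the set of worlds
containing $E$. The next proposition is the combinatorial core of the construction.
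It exploits the independence of distinct regular cardinals, familiar from Tukey's
theory of cofinal types \cite{Tuk40}.

\begin{prop}\label{prop:exact}
If $E\in\Vis(S)$, then $S$ has a subset that is exact at $E$.
\end{prop}
\begin{proof}
Fix $v\in E$. For $\alpha<\mu_v$, let $S_\alpha=\{s\in S\mid s(v)\leq\alpha\}$. We claim
that $E\in\Vis(S_\alpha)$ for some $\alpha$.

Suppose not. For each $\alpha<\mu_v$, choose a token $u_\alpha$ that no element of
$S_\alpha$ dominates outside $E$. The finite product $\prod_{n<v}\mu_n$ has cardinality
less than $\mu_v$. By regularity of $\mu_v$, there is thus an unbounded
$I\subseteq\mu_v$ such that the $u_\alpha$ for $\alpha\in I$ all agree on the coordinates
$n<v$. Define
\[
u(v)=0\,,\qquad\qquad u(n)=\sup_{\alpha\in I}u_\alpha(n)\quad\text{for }n\neq v\,.
\]
For $n<v$ this is the supremum of a constant family. For $n>v$ it is the supremum of
at most $\mu_v<\mu_n$ elements of $\mu_n$. So $u$ is a token, and some $s\in S$
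dominates it outside $E$. Choose $\alpha\in I$ with $s(v)\leq\alpha$. Then
$s\in S_\alpha$, and since $v\in E$, the token $s$ dominates $u_\alpha$ outside $E$. This
contradiction proves the claim.

Applying the claim successively to the finitely many $v\in E$, we obtain
$S'\subseteq S$ with $E\in\Vis(S')$, and ordinals $\alpha_v<\mu_v$ such that
$s(v)\leq\alpha_v$ for all $s\in S'$ and $v\in E$. If a world $F$ omits some $v\in E$,
then no element of $S'$ dominates outside $F$ a token whose coordinate $v$ is
$\alpha_v+1$, so $F\notin\Vis(S')$. Hence $S'$ is exact at $E$.
\end{proof}

\subsection{The Domain of States}
We now combine worlds and supports.

\begin{defi}
A \textbf{state} $a$ consists of a \textbf{support} $|a|\subseteq L$ and a
\textbf{component} $a_E\in Z(E)$ for each $E\in\Vis(|a|)$, such that $a_F=a_E|_F$
whenever $E\in\Vis(|a|)$ and $E\subseteq F$.

We write $A$ for the set of states, partially ordered by
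\[
a\leq b\quad\Leftrightarrow\quad
|a|\subseteq|b|\ \text{ and }\ a_E=b_E\text{ for all }E\in\Vis(|a|)\,.
\]
\end{defi}

\noindent
Two kinds of states will be useful. For a token $s$, Lemma~\ref{lem:visible}(1)
shows that there is a unique state $\hat s$ with support $\{s\}$, and that
$\hat s\leq a$ iff $s\in|a|$. For $S$ exact at $E$ and $t\in Z(E)$, there is a unique
state $\st{S}{t}$ with support $S$ and component $t$ at $E$. We have
$\st{S}{t}\leq a$ iff $S\subseteq|a|$ and $a_E=t$.

\begin{lem}\label{lem:cpo}
The poset $A$ is a $\kappa$-cpo, and the support of a small directed supremum is the
union of the supports.

A monotone function $g$ from a $\kappa$-cpo to $A$ is continuous provided
$|g(\sup X)|=\bigcup_{x\in X}|g(x)|$ for every small directed $X$.
\end{lem}
\begin{proof}
The state with empty support is least. Let $X\subseteq A$ be small and directed, and
$S=\bigcup_{a\in X}|a|$. By Lemma~\ref{lem:visible}(2), each $E\in\Vis(S)$ is visible
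from $|a|$ for some $a\in X$. By directedness, $a_E$ does not depend on the choice of
$a$; call it $b_E$. An $a$ that serves for $E$ also serves for all $F\supseteq E$, so
the $b_E$ form a state $b$ with support $S$. It is the least upper bound of $X$ by
definition of the order.

For the second claim, $\sup g(X)\leq g(\sup X)$ by monotonicity, and comparable states
with the same support are equal.
\end{proof}

\section{Completeness}\label{sec:complete}

We now make $A$ a lax model. Application presents no difficulty; the work is to
extract a term from an arbitrary continuous function.

\subsection{Synchronization}
The \textbf{support} of a monotone function $f:A\to A$ is the set of tokens that it
preserves:
\[
|f|=\{s\in L\mid s\in|f(\hat s)|\}\,.
\]
If $s\in|a|$ then $f(\hat s)\leq f(a)$. Consequently, for every state $a$,
\begin{equation}\label{eq:support}
|f|\cap|a|\subseteq|f(a)|\,.
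\end{equation}
Say that $f$ and $a$ \textbf{match at $E$} if $E\in\Vis(|f|\cap|a|)$. In that case
$f(a)$ has a component at $E$, by \eqref{eq:support}. A priori, this component may
depend on all of $a$: on its support, and on its components at other worlds. By
passing to exact supports, we show that it depends only on $a_E$.

\begin{prop}\label{prop:sync}
Let $f:A\to A$ be monotone. For each $E\in\Vis(|f|)$, there is a unique function
$f_E:Z(E)\to Z(E)$ such that
\[
f(a)_E=f_E(a_E)\qquad\text{whenever $f$ and $a$ match at $E$.}
\]
Moreover, $(f_F)_{F\supseteq E}$ is a natural family above $E$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:exact}, choose $S_0\subseteq|f|$ exact at $E$. Each
$t\in Z(E)$ is the component at $E$ of a state matching $f$ at $E$, namely
$\st{S_0}{t}$. This gives uniqueness.

For existence, let $a$ and $b$ both match $f$ at $E$, with $a_E=b_E=t$. We must show
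that $f(a)_E=f(b)_E$. By Proposition~\ref{prop:exact}, choose
$S\subseteq|f|\cap|a|$ and $S'\subseteq|f|\cap|b|$ exact at $E$. By
Lemma~\ref{lem:visible}(2), $S\cup S'$ is also exact at $E$. We obtain a zigzag
\[
a\ \geq\ \st{S}{t}\ \leq\ \st{S\cup S'}{t}\ \geq\ \st{S'}{t}\ \leq\ b\,.
\]
All five states match $f$ at $E$, so their images under $f$ have a component at $E$.
Consecutive images are comparable, so these components are all equal.

For naturality, let $E\subseteq F\subseteq F'$ and $t\in Z(F)$. Choose
$S\subseteq|f|$ exact at $F$. Then $a=\st{S}{t}$ matches $f$ at $F$ and at $F'$, so
\[
f_{F'}(t|_{F'})=f(a)_{F'}=f(a)_F|_{F'}=f_F(t)|_{F'}\,.\qedhere
\]
\end{proof}

\subsection{The Lax Model}
We can now define the two operations.

\subsubsection{Application}
For states $a$ and $b$, define the state $\ap(a)(b)$ by
\[
|\ap(a)(b)|=|a|\cap|b|\,,\qquad\qquad\ap(a)(b)_E=a_E\cdot b_E\,.
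\]
This is monotone in each argument, and continuous in each by Lemma~\ref{lem:cpo},
since intersection distributes over unions. So $\ap:A\to[A\to A]$ is well-defined and
continuous.

\subsubsection{Abstraction}
Let $f\in[A\to A]$. For $E\in\Vis(|f|)$, Propositions~\ref{prop:sync}
and~\ref{prop:represent} provide an abstraction $Q_E\in\Lambda_E$ representing
$(f_F)_{F\supseteq E}$, unique up to $\simeq_E$. If $E\subseteq E'$, then $Q_E$ also
represents $(f_F)_{F\supseteq E'}$, so $Q_E\simeq_{E'}Q_{E'}$. We thus define a state
$\lam(f)$ by
\[
|\lam(f)|=|f|\,,\qquad\qquad\lam(f)_E=[Q_E]_E\,.
\]

\begin{prop}\label{prop:lax}
These operations make $A$ a lax model. It is extensional if $\simeq$ is
$\beta\eta$-conversion.
\end{prop}
\begin{proof}
\emph{Monotonicity of $\lam$.} If $f\leq g$, then $|f|\subseteq|g|$. Let
$F\in\Vis(|f|)$, and choose $S\subseteq|f|$ exact at $F$. For $t\in Z(F)$, the state
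$a=\st{S}{t}$ matches both functions at $F$, and $f(a)\leq g(a)$. Hence
$f_F(t)=g_F(t)$. So $f$ and $g$ induce the same natural family above each
$E\in\Vis(|f|)$, and $\lam(f)\leq\lam(g)$.

\emph{Continuity of $\lam$.} Let $f$ be the supremum of a small directed set
$X\subseteq[A\to A]$. By Lemma~\ref{lem:cpo},
$|f(\hat s)|=\bigcup_{g\in X}|g(\hat s)|$ for each token $s$. Hence
$|f|=\bigcup_{g\in X}|g|$, and the criterion of Lemma~\ref{lem:cpo} applies.

\emph{The inequality.} The state $\ap(\lam(f))(a)$ has support $|f|\cap|a|$, which is
contained in $|f(a)|$ by \eqref{eq:support}. At a world $E$ visible from this support,
its component is
\[
[Q_E]_E\cdot a_E=f_E(a_E)=f(a)_E\,.
\]
So $\ap(\lam(f))(a)\leq f(a)$.

\emph{Extensionality.} Let $f=\ap(a)$. Then $|f|=|a|$, and $f_F(t)=a_F\cdot t$ for all
$F\in\Vis(|a|)$. If $a_E=[N]_E$ and $x$ is not free in $N$, then $\lambda x.Nx$
represents $(f_F)_{F\supseteq E}$. In the presence of $\eta$, it follows that
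$\lam(f)_E=[\lambda x.Nx]_E=a_E$. So $\lam(\ap(a))=a$.
\end{proof}

\subsubsection{Interpretation of terms}
Wherever the values of its free variables are all visible, the interpretation of a
term is computed by substitution.

\begin{lem}\label{lem:subst}
Let $M$ be a pure term with free variables among $x_1,\ldots,x_n$, and $\rho$ an
environment in $A$. Let $S\subseteq L$ be contained in each $|\rho(x_i)|$.

Then $S\subseteq|\intr{M}_\rho|$. Moreover, if $E\in\Vis(S)$ and $\rho(x_i)_E=[N_i]_E$
for each $i$, then
\[
(\intr{M}_\rho)_E=\bigl[\,M[\vec N/\vec x]\,\bigr]_E\,.
\]
\end{lem}
\begin{proof}
By induction on $M$, for all $\vec x$, $\rho$ and $S$. The cases of a variable and of an
application follow directly from the definitions.

Let $M=\lambda y.P$, with $y$ distinct from the $x_i$. Write
$f(a)=\intr{P}_{\rho[y:=a]}$, so that $\intr{M}_\rho=\lam(f)$. For $s\in S$, the induction
hypothesis for the environment $\rho[y:=\hat s]$ and the set $\{s\}$ gives
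$s\in|f(\hat s)|$. Hence $S\subseteq|f|=|\intr{M}_\rho|$.

Now let $E$ and $\vec N$ be as in the statement. The term $Q=M[\vec N/\vec x]$ is an
abstraction in $\Lambda_E$, and it suffices to show that it represents
$(f_F)_{F\supseteq E}$. Let $F\supseteq E$ and $N\in\Lambda_F$. As $F\in\Vis(S)$,
Proposition~\ref{prop:exact} gives $S'\subseteq S$ exact at $F$. The state
$a=\st{S'}{[N]_F}$ matches $f$ at $F$. By the induction hypothesis for $\rho[y:=a]$ and
$S'$,
\[
f_F([N]_F)=f(a)_F=\bigl[\,P[\vec N/\vec x,N/y]\,\bigr]_F=[QN]_F\,.\qedhere
\]
\end{proof}

\subsection{The Complete Models}
Our first main result follows by completing $A$.

\begin{thm}\label{thm:main}
Let $\kappa$ be an infinite cardinal, and let $\simeq$ be $\beta$-conversion or
$\beta\eta$-conversion. There are a $\kappa$-model $D$, extensional in the second case,
and an environment $\rho$ in $D$, such that for all pure terms $M$ and $N$ the following
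are equivalent:
\begin{enumerate}
\item $M\simeq N$;
\item $M=N$ belongs to the theory of $D$;
\item $\intr{M}_\rho$ and $\intr{N}_\rho$ have a common upper bound in $D$.
\end{enumerate}
In particular, $\lambda\beta$ is the theory of a reflexive pointed $\omega$-cpo, and
$\lambda\beta\eta$ is the theory of a pointed $\omega$-cpo $D\cong[D\to D]$.
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:completion} to the lax model $A$ of
Proposition~\ref{prop:lax}, obtaining $D$ and $(\eps,\pi)$. The set $L$ is exact at the
empty world, so we may define an environment in $A$ by
$\rho_0(x)=\st{L}{[x]_\emptyset}$. Let $\rho=\eps\rho_0$.

That (1) implies (2) is soundness, and (2) clearly implies (3). Assume (3), with upper
bound $d$. By Lemma~\ref{lem:subst} with $S=L$, followed by Lemma~\ref{lem:compare},
\[
\st{L}{[M]_\emptyset}=\intr{M}^A_{\rho_0}\leq\pi(\intr{M}^D_\rho)\leq\pi(d)\,,
\]
and likewise for $N$. Therefore $[M]_\emptyset=\pi(d)_\emptyset=[N]_\emptyset$, which
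means that $M\simeq N$. The last sentence is the case $\kappa=\aleph_0$.
\end{proof}

\noindent
A single environment refutes all invalid equations, so completeness extends beyond
equations. Honsell and Plotkin proved it for universal sentences with positive matrix,
with respect to order-extensional pointed $\omega$-cpo models \cite{HP09}. We obtain it
for a single model in which all continuous functions are representable.

\begin{cor}
Let $D$ be as in Theorem~\ref{thm:main}, and let $\Phi$ be built from equations between
pure terms by conjunction and disjunction. If $\Phi$ holds in $D$ in every environment,
then it holds in every environment of every $\lambda$-model validating $\simeq$.
\end{cor}
\begin{proof}
The formula holds at $\rho$, so it is true when each equation is read as
convertibility. Being positive, it remains true when more equations hold.
\end{proof}

\begin{rem}\label{rem:dcpo}
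These models are not dcpos. In $A$, the states with finite support have no components,
and form a directed set. Its upper bounds are the states $\st{L}{t}$, which are pairwise
incomparable, so it has no supremum. Its image under $\eps$ has none in $D$ either, since
$\pi$ would send one to a supremum in $A$.
\end{rem}

\section{Sensible Models}\label{sec:sensible}

We turn to the second problem. From now on $\kappa$ is arbitrary, \emph{including}
$\kappa=\infty$, and $D$ is any $\kappa$-model. All terms are pure. We write application
in $D$ as juxtaposition, and identify a closed term with its interpretation. Note that
$\bot\,d=\bot$ for all $d$, because $\ap(\bot)\leq\ap(\lam(\bot))=\bot$.

Recall that a term is \textbf{unsolvable} if it has no head normal form, for instance
$\Omega=(\lambda x.xx)(\lambda x.xx)$. A model is \textbf{sensible} if it equates all
closed unsolvable terms. We write $\HH$ for the least congruence containing
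$\lambda\beta$ and these equations, and $\HH\eta$ for its extension with $\eta$.

\subsection{Definable Suprema}
We first show that certain suprema in $D$ are defined by a term with $\bot$ as its only
parameter.

\subsubsection{The guard}
Write $\num n$ for the Church numerals, $\tsucc$ for the successor, and
$\tI=\lambda x.x$. Fix a closed term $\teq$ such that $\teq\,\num n\,\num m\,x\,y$ reduces
to $x$ if $n=m$, and to $y$ otherwise. The \textbf{guard} is
\[
\tG=\lambda z\,x.\ \teq\,x\,x\,\tI\,z\,.
\]
On a numeral it never uses $z$, as $\tG\,z\,\num n$ reduces to $\tI$. Nevertheless, taking
$z=\bot$ makes it approximable.

\begin{lem}\label{lem:guard}
There is an increasing sequence $(g_k)_{k\in\N}$ in $D$, with supremum $\tG\,\bot$, such
that $g_k\,\num n=\tI$ for $n<k$ and $g_k\,\num n=\bot$ for $n\geq k$.
\end{lem}
\begin{proof}
Call a subset of $D$ \emph{closed} if it is down-closed and closed under small directed
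suprema. The set $\{\bot\}$ is closed, and closed sets are stable under intersections
and under preimages by continuous functions. Let $C_k$ be the least closed set containing
all $\num m$ for $m\geq k$. The $C_k$ decrease with $k$.

Let $h(x,y)=\teq\,x\,y\,\tI\,\bot$, a continuous function with $h(\num n,\num n)=\tI$ and
$h(\num n,\num m)=\bot$ for $n\neq m$. The set of $y$ such that $h(\num n,y)=\bot$ is
closed, and contains $\num m$ for all $m>n$. Hence
\begin{equation}\label{eq:closed}
h(\num n,y)=\bot\qquad\text{for all }n<k\text{ and }y\in C_k\,.
\end{equation}
Now let $y\in\bigcap_kC_k$. By \eqref{eq:closed}, the closed set
$\{x\mid h(x,y)=\bot\}$ contains every numeral. It therefore contains $C_0$, and in
particular $y$. So $h(y,y)=\bot$ for all $y\in\bigcap_kC_k$.

Define $h_k(x)=\bot$ if $x\in C_k$, and $h_k(x)=h(x,x)$ otherwise. This function is
monotone, as $C_k$ is down-closed. It is continuous: if the supremum of a small directed
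set lies outside $C_k$, then so does one of its members, and so do all members above
that one. The $h_k$ increase with $k$, and by the previous paragraph their supremum is
$x\mapsto h(x,x)$. Setting $g_k=\lam(h_k)$, we get
\[
\sup_kg_k=\lam(x\mapsto h(x,x))=\tG\,\bot\,.
\]

Finally, $g_k\,\num n=h_k(\num n)$. For $n\geq k$ this is $\bot$. For $n<k$ it is
$h(\num n,\num n)=\tI$: by definition if $\num n\notin C_k$, and by \eqref{eq:closed}
otherwise.
\end{proof}

\subsubsection{Guarded recursion}
Let $\Theta=(\lambda xy.\,y(xxy))(\lambda xy.\,y(xxy))$ be Turing's fixed point
combinator. We define a recursion that counts its unfoldings and passes the count to the
guard:
\[
\tV=\Theta\,\bigl(\lambda v\,g\,a\,x.\ g\,x\,(a\,x\,(v\,g\,a\,(\tsucc\,x)))\bigr)\,,
\qquad
\tLim=\lambda z\,a.\ \tV\,(\tG\,z)\,a\,\num0\,.
\]
For each $n$ there is a $\beta$-reduction, whose first step is a head step,
\begin{equation}\label{eq:unfold}
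\tV\,g\,a\,\num n\ \twoheadrightarrow\
g\,\num n\,\bigl(a\,\num n\,(\tV\,g\,a\,\num{n+1})\bigr)\,.
\end{equation}

\begin{prop}\label{prop:lim}
For every $a\in D$,
\[
\tLim\,\bot\,a\ =\ \sup_{k\in\N}\
a\,\num0\,\bigl(a\,\num1\,(\cdots(a\,\num{k-1}\,\bot)\cdots)\bigr)\,.
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:guard} and continuity of application,
$\tLim\,\bot\,a=\sup_k\tV\,g_k\,a\,\num0$. By \eqref{eq:unfold}, we have
$\tV\,g_k\,a\,\num n=a\,\num n\,(\tV\,g_k\,a\,\num{n+1})$ for $n<k$. For $n=k$ the
right-hand side of \eqref{eq:unfold} is $\bot$ applied to an argument, so
$\tV\,g_k\,a\,\num k=\bot$.
\end{proof}

\subsection{Incompleteness}
To turn Proposition~\ref{prop:lim} into equations between terms, we must name $\bot$. In a
sensible model, the proposition itself provides the name.

\begin{prop}\label{prop:bottom}
If $D$ is sensible, then $\Omega=\bot$ in $D$.
\end{prop}
\begin{proof}
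Let $\tJ=\lambda x\,y.\,y$, and let $z$ be a variable. Both $\tG\,z\,\num n$ and
$\tJ\,\num n$ reduce to $\tI$. So \eqref{eq:unfold} yields an infinite reduction
\[
\tLim\,z\,\tJ\ \twoheadrightarrow\ \tV\,(\tG\,z)\,\tJ\,\num0\ \twoheadrightarrow\
\tV\,(\tG\,z)\,\tJ\,\num1\ \twoheadrightarrow\ \cdots
\]
containing infinitely many head steps. By the quasi-head reduction theorem \cite{Tak95},
a term admitting such a reduction has no head normal form. Hence
$\lambda z.\,\tLim\,z\,\tJ$ is unsolvable, and is equal to $\lambda z.\,\Omega$ in $D$.
Applying both to $\bot$ gives $\Omega=\tLim\,\bot\,\tJ$. By Proposition~\ref{prop:lim},
this is a supremum of elements all equal to $\bot$.
\end{proof}

\noindent
In particular, in every sensible model the term
$\lambda f.\,\tLim\,\Omega\,(\lambda x.f)$ computes least fixed points. The consequence we
need is that one equation can express infinitely many. Define
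\[
\tStr=\lambda p.\ \tLim\,\Omega\,(\lambda x\,y\,w.\ w\,(p\,x)\,y)\,,
\]
which builds the stream of the values of $p$ on numerals.

\begin{lem}\label{lem:stream}
Let $D$ be sensible, and let $P$ and $Q$ be closed terms. Then $\tStr\,P=\tStr\,Q$ in $D$
if and only if $P\,\num n=Q\,\num n$ in $D$ for all $n$.
\end{lem}
\begin{proof}
Write $a_P=\lambda x\,y\,w.\ w\,(P\,x)\,y$, and similarly for $Q$.

\emph{If.} We have $a_P\,\num n=a_Q\,\num n$ in $D$ for all $n$. By
Proposition~\ref{prop:bottom}, $\tStr\,P=\tLim\,\bot\,a_P$ and
$\tStr\,Q=\tLim\,\bot\,a_Q$. By Proposition~\ref{prop:lim}, these are suprema of the same
sequence.

\emph{Only if.} Let $T_n=\tV\,(\tG\,\Omega)\,a_P\,\num n$. Then $\tStr\,P=_\beta T_0$, and
$T_n=_\beta\lambda w.\,w\,(P\,\num n)\,T_{n+1}$ by \eqref{eq:unfold}. So applying $\tStr\,P$
to $n$ copies of $\lambda xy.y$ and then to $\lambda xy.x$ gives $P\,\num n$. The same
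arguments given to $\tStr\,Q$ yield $Q\,\num n$.
\end{proof}

\noindent
Our second main result follows by comparing logical complexities.

\begin{thm}\label{thm:sensible}
Let $\kappa$ be an infinite cardinal or $\infty$. The theory of every non-trivial sensible
$\kappa$-model is $\Pi^0_2$-hard under many-one reductions.

Consequently, neither $\HH$ nor $\HH\eta$ is the theory of a reflexive pointed
$\omega$-cpo, or of a reflexive pointed dcpo.
\end{thm}
\begin{proof}
Let $(\phi_i)_{i\in\N}$ be a standard enumeration of the partial recursive functions. The
set of $i$ such that $\phi_i$ is total is $\Pi^0_2$-complete \cite{Rog67}. By the
$\lambda$-definability of partial recursive functions \cite[Section~8.4]{Bar84}, there is a
closed term $P$ such that $P\,\num i\,\num n=_\beta\tI$ if $\phi_i(n)$ is defined, and
$P\,\num i\,\num n$ is unsolvable otherwise.

Let $D$ be non-trivial and sensible. Then $\tI\neq\bot$, since otherwise
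$d=\tI\,d=\bot$ for all $d$. By Proposition~\ref{prop:bottom}, it follows that
$P\,\num i\,\num n=\tI$ in $D$ iff $\phi_i(n)$ is defined. So by Lemma~\ref{lem:stream},
\[
\phi_i\text{ is total}\quad\Leftrightarrow\quad
\tStr\,(P\,\num i)=\tStr\,(\lambda x.\tI)\text{ in }D\,,
\]
which proves the first claim.

The set of unsolvable terms is $\Pi^0_1$. An equation belongs to $\HH$, or to $\HH\eta$,
iff it has a finite derivation from a $\Pi^0_1$ set of axioms. Both theories are thus
$\Sigma^0_2$, hence not $\Pi^0_2$-hard. Both are consistent \cite[Chapter~16]{Bar84}, so
neither is the theory of a trivial model.
\end{proof}

\noindent
Graph models are reflexive dcpos. The least sensible graph theory of \cite{BS08} is
therefore strictly larger than $\HH$.

\section{Conclusions}

For $\omega$-cpos, both problems are now decided: $\lambda\beta$ and $\lambda\beta\eta$ are
theories of continuous models, while $\HH$ and $\HH\eta$ are not. For dcpos, this paper
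decides only the second. Theorem~\ref{thm:main} still constrains the first, since a proof
that no reflexive dcpo has theory $\lambda\beta$ cannot rely only on directed sets of
bounded cardinality. In the same way, the conjecture of \cite{BMS09} that no continuous
model has a recursively enumerable theory, stated there for dcpos, becomes false under any
such bound.

Two questions arise from the constructions. The first concerns size: for
$\kappa=\aleph_0$ our tokens involve all the cardinals $\aleph_n$, and we do not know how
small a complete $\omega$-cpo model can be. The second concerns other theories.
Lemma~\ref{lem:compare} ensures that completion keeps terms apart, but gives no control
over which equations of the lax model survive. This is harmless for a least theory. A
description of all theories of reflexive $\omega$-cpos would need such control, and would
have to account for the equations forced by Proposition~\ref{prop:lim}.

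\end{document}
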